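\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Det}{Det}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Embedded Surface States and Periodicity of Ergodic Surface Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the discrete Schr\"odinger operator with a potential $v+\mu$
carried by a sublattice $\ZZ^{d_2}$ of $\ZZ^d$, or by the boundary of a
half-space. Here $v$ is an arbitrary bounded ergodic potential and $\mu$ is a
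real constant. For $d_2=1$ we prove a dichotomy. If $v$ is not periodic, then
for almost every $\mu$ the wave operators are almost surely complete on the
spectrum of the Laplacian, so that this part of the spectrum is purely
absolutely continuous and carries no surface states. If $v$ is periodic,
completeness fails for a set of $\mu$ of positive measure. No independence,
smoothness, arithmetic or smallness condition is imposed. For $d_2\ge2$ we prove
completeness for almost every $\mu$ when the diffraction measure of $v$ has full
support, and also, outside a countable set of couplings, when the level sets of
$v$ are finite. The dichotomy rests on a rigidity theorem for one-dimensional
ergodic Schr\"odinger operators: if a nonzero state avoids an interval of
momenta at all times, then the potential is periodic.
\end{abstract}

\section{Introduction}

A potential carried by a surface can guide waves along it. If the energy of such
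a wave lies in the spectrum of the Laplacian, the wave may either stay at the
surface or be radiated into the bulk. Deciding between these possibilities is a
central question in the theory of corrugated surfaces \cite{JMP,KP}. It has been
answered for some particular potentials, by methods adapted to each of them. Here
we study it for general ergodic potentials.

\medskip\noindent
Let $d=d_1+d_2$ with $d_1,d_2\ge1$. Let $\Gamma$ be either $\ZZ^{d_1}$ or the
half-line $\{0,1,2,\dots\}$, in which case $d_1=1$. On
$l^2(\Gamma\times\ZZ^{d_2})$ we consider
\begin{equation}\label{H}
H=H_0+V,\qquad
(H_0\Psi)(\mathbf x)=\sum_{|\mathbf y-\mathbf x|=1}\Psi(\mathbf y),
\end{equation}
where
\begin{equation}\label{V}
V(x_1,x_2)=\delta(x_1)\big(v_\omega(x_2)+\mu\big),\qquad
v_\omega(x_2)=f(T^{x_2}\omega).
\end{equation}
Here $\mu\in\R$, $T$ is an ergodic measure preserving action of $\ZZ^{d_2}$ on a
standard probability space $(\mathcal X,\mathbb P)$, and $f$ is a bounded
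measurable real function. A vector $n\ne0$ is a \emph{period} of $v$ if
$v_\omega(\cdot+n)=v_\omega$ almost surely.

\medskip\noindent
The spectrum of $H_0$ is the band $I=[-2d,2d]$. The wave operators
\[
\Omega_\pm=\operatorname*{s-lim}_{t\to\pm\infty}e^{itH}e^{-itH_0}
\]
exist, and their ranges lie in that of the spectral projection
$\mathcal E_H(I)$. They are called \emph{complete} if
\begin{equation}\label{compl}
\Ran\Omega_+=\Ran\Omega_-=\Ran\mathcal E_H(I).
\end{equation}
In that case the spectrum of $H$ in $I$ is purely absolutely continuous, and
every state with energy in $I$ leaves every layer $|x_1|\le r$ as
$t\to\pm\infty$. The vectors of $\Ran\mathcal E_H(I)$ orthogonal to
$\Ran\Omega_+$ are the \emph{embedded surface states}.

\medskip\noindent
Jak\v si\'c and Last \cite{JL1} proved, for the half-space, that the wave
operators always exist, and that the spectrum in $I$ is purely absolutely
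continuous if the values of the potential are independent and have densities. In
\cite{JL2} they excluded embedded surface states for random potentials in $d=2$,
when the disorder is large or small. For the surface Maryland potential
$g\tan\pi(\alpha\cdot x_2+\omega)$ with rationally independent frequencies,
absolute continuity and completeness were proved in \cite{JM1,JM2} and, by an
explicit formula for the Green function, in \cite{BBP}. Periodic potentials, on
the other hand, have bands of surface states that may overlap $I$
\cite{DS,BBP,NRT}. For general potentials there is a dynamical description of the
surface states in the continuum \cite{BM}, and a Levinson theorem for small
ergodic potentials in codimension at least three \cite{SB}. These two results do
not decide for which potentials embedded surface states are present.

\medskip\noindent
Bentosela, Briet and Pastur \cite{BBP} found both types of behaviour within the
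Maryland family, according to whether $\alpha$ is rational. Our main result shows
that, for a typical value of $\mu$, periodicity is the only mechanism that keeps
a wave with energy in $I$ attached to a line:

\medskip\noindent
\emph{Let $d_2=1$. Then \eqref{compl} holds almost surely for Lebesgue almost
every $\mu$ if and only if $v$ is not periodic} (Theorems \ref{main} and
\ref{per}).

\medskip\noindent
This covers Bernoulli, Sturmian, substitution, limit-periodic and quasi-periodic
potentials of any strength, with any irrational frequency. For $d_2\ge2$ we prove
completeness for two broad classes, which include independent, cut-and-project and
analytic quasi-periodic potentials (Theorem \ref{high}).

\medskip\noindent
In Section 2 we prove a sum rule for the density of embedded surface states,
averaged over $\mu$. We then continue analytically in the energy to infinity.
This removes the bulk and leaves a question about the ordinary Schr\"odinger
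operator $\Delta+v$ on $\ZZ^{d_2}$: can it have an invariant subspace whose
elements avoid an open set of momenta? In Section 3 we show that for $d_2=1$ this
forces periodicity. We continue the subspace to complex quasi-momenta, and obtain
from it a polynomial in $\Delta+v$ that is a sum of two shifts. Sections 4 and 5
treat higher dimensions and periodic potentials. Section 6 contains the auxiliary
lemmas.

\medskip\noindent
Several tools are borrowed. Averaging over a parameter is familiar from
\cite{SW}, and complex quasi-momenta go back to Thomas \cite{Th}. The argument on
contractions in Lemma \ref{diss} is in the spirit of Foia\c s and Kov\'acs
\cite{FoKo}. The polynomial identity at the end of Section 3 is the ``magic
formula'' of \cite{DKS}. A different theorem in which a gap in the Fourier
spectrum forces periodicity, for finitely valued processes, is in \cite{BSW}.

\medskip\noindent
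We do not know whether the exceptional null set of $\mu$ is empty, and we do not
treat unbounded potentials. Thus our theorems do not contain those of
\cite{JL2,JM2,BBP}, which have no exceptional parameter. For $d_2\ge2$ we do not
know whether the absence of periods is by itself sufficient.

\section{Generalities}

From now on $x,y\in\ZZ^{d_2}$ and $l^2=l^2(\ZZ^{d_2})$. We put
$(U^y\psi)(x)=\psi(x+y)$, write $U_1,\dots,U_{d_2}$ for the unit shifts, and set
\[
N=\sum_jU_j,\qquad \Delta=N+N^*,\qquad L=\Delta+v .
\]
The Fourier transform is $\hat\psi(k)=\sum_xe^{-ik\cdot x}\psi(x)$, where
$k\in\TT^{d_2}=(\R/2\pi\ZZ)^{d_2}$, and $dk$ has total mass one. The symbol of
$\Delta$ is $e(k)=2\sum_j\cos k_j$. By $\chi_K$ we denote the projection whose
symbol is the indicator of $K\subset\TT^{d_2}$.

\medskip\noindent
An essentially bounded measurable family $X=\{X_\omega\}$ of operators on $l^2$ is
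\emph{covariant} if $X_{T^y\omega}=U^yX_\omega U^{-y}$. These families form a von
Neumann algebra $\M$ with the faithful normal tracial state
\[
\tau(X)=\EE\langle\delta_0,X_\omega\delta_0\rangle .
\]
We extend $\tau$ to matrices over $\M$ by summing over the diagonal, and write
$\|X\|_2^2=\tau(X^*X)$. The map $X\mapsto X_\omega\delta_0$ identifies the
completion $L^2(\M)$ with $L^2(\mathcal X;l^2)$. Left and right multiplications by
elements of $\M$ are bounded on this space.

\medskip\noindent
A family of closed subspaces whose projection $Q$ lies in $\M$ is called a
covariant subspace, and its \emph{dimension} is $\tau(Q)$. The dimension vanishes
only on the zero subspace, is continuous along monotone sequences, and is
preserved by invertible elements of $\M$. Two covariant subspaces whose dimensions
add up to more than one have a nonzero intersection. Finally, the \emph{gauge
automorphisms}
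\[
\beta_t(X)=e^{-it\mathbf 1\cdot x}Xe^{it\mathbf 1\cdot x},\qquad
t\in\R,\quad \mathbf 1=(1,\dots,1),
\]
preserve $\M$ and $\tau$, and satisfy
\begin{equation}\label{gauge}
\beta_t(v)=v,\qquad\beta_t(N)=e^{it}N,\qquad
\beta_t(\chi_K)=\chi_{K-t\mathbf 1}.
\end{equation}

\begin{definition}
For $B,C\in\M$ put
\[
\D_m(B,C)=\bigcap_{j=0}^m\ker CB^j,\qquad \D(B,C)=\bigcap_{m\ge0}\D_m(B,C).
\]
We call $\D(B,C)$ the dark subspace of the pair $(B,C)$.
\end{definition}

\noindent
The dark subspace is the largest $B$-invariant subspace of $\ker C$. The spaces
$\D_m(B,C)$ are covariant, and do not change if $B$ is replaced by $aB+b$ with
scalars $a\ne0$ and $b$.

\medskip\noindent
Write $H_0=\Delta_\perp\otimes1+1\otimes\Delta$. Let $\rho$ be the density of the
spectral measure of $\Delta_\perp$ at $\delta_0$, and put
\[
G_\perp(w)=\int\frac{\rho(\xi)\,d\xi}{\xi-w},\qquad h(w)=\frac1{G_\perp(w)},
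\qquad \Im w>0 .
\]
We use the following standard properties. The function $h$ is continuous up to
the real axis, $-\Im h(w)\ge\Im w$, and $h(w)+w\to0$ as $w\to\infty$. For almost
every real $w$,
\begin{equation}\label{rho}
-\Im h(w)=\pi\rho(w)|h(w)|^2 .
\end{equation}
This quantity vanishes for $|w|\ge2d_1$, and is positive for almost every $w$ with
$|w|<2d_1$. Indeed, $h=-\sqrt{w^2-4}$ on the line and
$h=-(w+\sqrt{w^2-4})/2$ on the half-line. For $d_1\ge2$ the function $G_\perp$ has
continuous nonzero boundary values, except that $|G_\perp|\to\infty$ at $0,\pm4$
when $d_1=2$; compare \cite[Section 5]{BBP}.

\medskip\noindent
Let $(P\Psi)(x)=\Psi(0,x)$. For $\Im z\ge0$ define the elements of $\M$
\[
A(z)=h(z-\Delta)+v,\qquad W(z)=-\Im A(z)=-\Im h(z-\Delta)\ge\Im z .
\]
The function $A$ is holomorphic for $\Im z>0$ and norm continuous up to the real
axis. Since $P(H_0-z)^{-1}P^*=G_\perp(z-\Delta)$, the resolvent identity gives
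\begin{equation}\label{res}
P(H-z)^{-1}P^*=(A(z)+\mu)^{-1},\qquad\Im z>0 .
\end{equation}

\medskip\noindent
The wave operators exist by Cook's method, because
$\langle\delta_0,e^{-it\Delta_\perp}\phi\rangle$ is integrable in $t$ for a dense
set of $\phi\in l^2(\Gamma)$. Let $\mathcal H_c$ be the closed $H_0$-invariant
subspace generated by $\Ran P^*$. It is also the $H$-invariant subspace generated
by $\Ran P^*$, and $H=H_0$ on its orthogonal complement. The projection
$\Pi=\mathcal E_H(I)-\Omega_+\Omega_+^*$ commutes with $H$ and vanishes on that
complement. Put
\[
s(\mu)=\EE\,\|\Pi P^*\delta_0\|^2 .
\]
If $s(\mu)=0$, then by stationarity $\Pi$ almost surely annihilates every
$P^*\delta_x$, and so $\Pi=0$. Complex conjugation exchanges $\Omega_+$ and
$\Omega_-$. Thus \emph{$s(\mu)=0$ if and only if \eqref{compl} holds almost
surely}.

\begin{theorem}\label{sum}
For all $d_1,d_2$ and every bounded ergodic $v$,
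\[
\int_\R s(\mu)\,d\mu=\int_I\dim\D\big(A(E),W(E)\big)\,dE .
\]
\end{theorem}

\noindent{\it Proof.}
Let $\Psi=P^*\delta_0$, so that
$s(\mu)=\EE\|\mathcal E_H(I)\Psi\|^2-\EE\|\Omega_+^*\Psi\|^2$. We integrate the two
terms separately.

For $\Im z>0$ the operator $W(z)$ is invertible, and
$\Im(A+\mu)^{-1}=(A^*+\mu)^{-1}W(A+\mu)^{-1}$. Hence \eqref{res} and Lemma
\ref{diss} give
\[
\int_\R\EE\,\Im\langle\Psi,(H-z)^{-1}\Psi\rangle\,d\mu=\pi .
\]
So the spectral measure of $\Psi$, averaged over $\omega$ and integrated over
$\mu$, has the same Poisson integral as Lebesgue measure. The two measures
coincide, and
\begin{equation}\label{total}
\int_\R\EE\|\mathcal E_H(I)\Psi\|^2\,d\mu=|I| .
\end{equation}

For the second term we use the isometry
$\mathcal F:\mathcal H_c\to L^2(I\times\TT^{d_2})$ defined by
\[
\mathcal F\big(g(H_0)P^*\phi\big)(E,k)=g(E)\sqrt{\rho(E-e(k))}\,\hat\phi(k).
\]
Fix $\mu$. The vectors
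\[
\Psi_\eps=\eps\int_0^\infty e^{-\eps t}e^{itH_0}e^{-itH}\Psi\,dt
\]
have norm at most one and converge weakly to $\Omega_+^*\Psi$ as $\eps\to+0$. By
Duhamel's formula,
\[
\Psi_\eps=\Psi-i\int_0^\infty e^{-\eps t}e^{itH_0}P^*(v+\mu)Pe^{-itH}\Psi\,dt .
\]
Apply $\mathcal F$ and use \eqref{res} with $z=E+i\eps$. Since
$1-(v+\mu)(A(z)+\mu)^{-1}=h(z-\Delta)(A(z)+\mu)^{-1}$, we find that
$\mathcal F\Psi_\eps(E,\cdot)$ is the Fourier transform of $Y_\eps(E)\delta_0$,
where
\[
Y_\eps(E)=\sqrt{\rho(E-\Delta)}\;h(z-\Delta)\,(A(z)+\mu)^{-1}.
\]
The first factor is a unit vector of $L^2(I;L^2(\M))$, and the other factors act
on it by right multiplication. In this space $Y_\eps$ converges weakly to the
element $Y$ that represents $\mathcal F\Omega_+^*\Psi$. In particular
\[
\EE\|\Omega_+^*\Psi\|^2=\int_I\|Y(E)\|_2^2\,dE .
\]
Multiply $Y_\eps(E)$ on the right by $A(E+i\eps)+\mu$, which converges in norm
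uniformly in $E\in I$. In the limit we obtain, for almost every $E$,
\[
Y(E)\,(A(E)+\mu)=J(E),\qquad J(E):=\sqrt{\rho(E-\Delta)}\;h(E-\Delta).
\]
By \eqref{rho}, $J(E)^*J(E)=W(E)/\pi$. Lemma \ref{diss} shows that, outside a null
set of pairs $(E,\mu)$, this equation determines $Y(E)$, and that
$\|Y(E)\|_2$ is then given by a Borel function of $(E,\mu)$. The same lemma and
Tonelli's theorem yield
\[
\int_\R\EE\|\Omega_+^*\Psi\|^2\,d\mu
=\int_I\Big(1-\dim\D\big(A(E),W(E)\big)\Big)dE .
\]
Subtracting this from \eqref{total} proves the theorem. \qed

\medskip\noindent
The next theorem eliminates the transverse variable.

\begin{theorem}\label{red}
Suppose that $\D(L,\chi_K)=0$ for every open ball $K\subset\TT^{d_2}$. Then for
almost every $\mu$ the wave operators are almost surely complete.
\end{theorem}

\noindent{\it Proof.}
Suppose not. By Theorem \ref{sum}, $\D(A(E),W(E))\ne0$ on a set of energies of
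positive measure. For $|E|<2d$ the symbol of $W(E)$ is positive almost everywhere
on the nonempty open set $\{k:|E-e(k)|<2d_1\}$. Hence
$\ker W(E)\subset\ker\chi_K$ for some ball $K$ from a fixed countable base of the
topology. We can therefore find one ball $K$ and one $\kappa>0$ such that
\[
\dim\D(A(E),\chi_K)\ge\kappa
\]
on a set of $E$ of positive measure.

Lemma \ref{rank}(iii), applied to the column $(\chi_KA(z)^j)_{j\le m}$, gives
\[
\dim\D_m(A(z)+z,\chi_K)=\dim\D_m(A(z),\chi_K)\ge\kappa,\qquad\Im z>0 .
\]
As $z\to i\infty$, $A(z)+z\to L$ in norm. By Lemma \ref{rank}(i),
$\dim\D_m(L,\chi_K)\ge\kappa$ for every $m$. Thus $\D(L,\chi_K)\ne0$, a
contradiction. \qed

\section{The Aperiodic Case on a Line}

\begin{theorem}\label{main}
Let $d_2=1$, and let $v$ be a bounded ergodic potential that is not periodic.
Then for Lebesgue almost every $\mu$, almost surely,
\[
\Ran\Omega_+=\Ran\Omega_-=\Ran\mathcal E_H(I).
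\]
In particular, the spectrum of $H$ in $I$ is purely absolutely continuous and
there are no embedded surface states.
\end{theorem}

\noindent
By Theorem \ref{red}, this is a consequence of the following statement, which has
no exceptional parameter.

\begin{theorem}\label{rigid}
Let $d_2=1$, and let $v$ be a bounded ergodic potential. If
$\D(L,\chi_{K_0})\ne0$ for some nonempty open arc $K_0$, then $v$ is periodic.
\end{theorem}

\noindent
We begin with two lemmas that hold for every $d_2$. Assume that
$\D(L,\chi_{K_0})\ne0$ for an open ball $K_0$, and fix a smaller concentric ball
$K$. For $\zeta\in\CC\setminus\{0\}$ put
\[
L_\zeta=\zeta N+\zeta^{-1}N^*+v .
\]
Let $Q_m(\zeta)$ and $Q(\zeta)$ be the orthogonal projections onto
$\D_m(L_\zeta,\chi_K)$ and $\D(L_\zeta,\chi_K)$. The first of these spaces is the
kernel of the column
\[
F_m(\zeta)=\big(\chi_K(\zeta L_\zeta)^j\big)_{0\le j\le m},
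\]
which is a polynomial in $\zeta$ of degree at most $2m$.

\begin{lemma}\label{cont}
There are a set $\G\subset\CC\setminus\{0\}$ with countable complement, and
numbers $\kappa_m$ decreasing to some $\kappa>0$, such that
$\tau(Q_m(\zeta))=\kappa_m$ and $\tau(Q(\zeta))=\kappa$ for $\zeta\in\G$. The
function $Q$ is weak$^*$ continuous on $\G$.
\end{lemma}

\noindent{\it Proof.}
Lemma \ref{rank}(ii) provides $\G$ and the $\kappa_m$. For small real $t$ we have
$K\subset K_0-t\mathbf 1$, so \eqref{gauge} gives
\[
\tau(Q(e^{it}))\ge\dim\D(L_{e^{it}},\chi_{K_0-t\mathbf 1})=\dim\D(L,\chi_{K_0}).
\]
Some of these points $e^{it}$ lie in $\G$, and so $\kappa>0$.

Let $\zeta_j\to\zeta$ in $\G$, and let $R$ be a weak$^*$ limit point of
$Q(\zeta_j)$. Then $0\le R\le1$, and $F_m(\zeta)R=0$ for all $m$. Hence
$R\le Q(\zeta)$. Both operators have trace $\kappa$, so they are equal. \qed

\begin{lemma}\label{holo}
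Let $O\subset\CC\setminus\{0\}$ be open, and let $g$ be holomorphic on an open set
containing $\sigma(L_\zeta)$ for all $\zeta\in O$. Then
\[
\zeta\mapsto\tau\big(g(L_\zeta)Q(\zeta)\big),\qquad\zeta\in O\cap\G,
\]
is the restriction of a holomorphic function on $O$.
\end{lemma}

\noindent{\it Proof.}
Put $X=g(L_\zeta)$. Let $\zeta\in\G$ and $z\notin\sigma(L_\zeta)$. The space
$(z-L_\zeta)\Ran Q_{m+1}$ lies in $\Ran Q_m$ and has dimension $\kappa_{m+1}$. The
operator $(1-Q_m)(z-L_\zeta)^{-1}Q_m$ vanishes on this space and on $\ker Q_m$.
Its $\|\cdot\|_2$-norm is therefore at most
$\|(z-L_\zeta)^{-1}\|(\kappa_m-\kappa_{m+1})^{1/2}$. By Cauchy's formula,
\begin{equation}\label{defect}
\|(1-Q_m)XQ_m\|_2^2\le C(\kappa_m-\kappa_{m+1}),
\end{equation}
with $C$ independent of $m$ and locally uniform in $\zeta\in O$.

Next we regularize $Q_m$. With $F=F_m(\zeta)$ put
\[
B=(\eps+F^*F)^{-1},\qquad\widetilde B=(\eps+FF^*)^{-1},\qquad
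u_\eps=\tau\log(\eps+F^*F).
\]
The operators $S_\eps=\eps B$ depend smoothly on $\zeta$, and decrease to $Q_m$ as
$\eps\to+0$. Since $X$ and $F$ are holomorphic and $FB=\widetilde BF$,
\[
\bar\partial\,\tau(XS_\eps)=-\eps\,\tau(XBF'^*\widetilde BF)
=-\tau\Big(\widetilde B^{1/2}FXS_\eps^{1/2}\cdot
\eps^{1/2}B^{1/2}F'^*\widetilde B^{1/2}\Big).
\]
Now use the Schwarz inequality, the identity $F^*\widetilde BF=1-S_\eps$, and
formula \eqref{ddbar} below:
\begin{equation}\label{CS}
|\bar\partial\,\tau(XS_\eps)|^2\le
\tau\big(S_\eps X^*(1-S_\eps)X\big)\;\partial\bar\partial u_\eps .
\end{equation}
The function $u_\eps$ is subharmonic on $\CC$ and is at most
$4m\log|\zeta|+O(1)$ at infinity. Consequently, for every $\eps$,
\[
\int_\CC\partial\bar\partial u_\eps\,d^2\zeta\le2\pi m .
\]
As $\eps\to+0$, the first factor on the right of \eqref{CS} converges, locally
boundedly, to the left side of \eqref{defect}. Thus for $\eta\in C_0^\infty(O)$
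\[
\Big|\int\tau(XQ_m)\,\bar\partial\eta\;d^2\zeta\Big|^2
\le C_\eta\,m\,(\kappa_m-\kappa_{m+1}).
\]
The series $\sum_m(\kappa_m-\kappa_{m+1})$ converges, so the right side tends to
zero along a subsequence. Also $\tau(XQ_m)\to\tau(XQ)$ locally boundedly. Hence
$\bar\partial\,\tau(XQ)=0$ in the sense of distributions, and $\tau(XQ)$ agrees
almost everywhere with a holomorphic function. By the continuity in Lemma
\ref{cont}, they agree on all of $O\cap\G$. \qed

\medskip\noindent{\it Proof of Theorem \ref{rigid}.}
Now $N=U$ is the unit shift on $\ZZ$. For large $|z|$ put
\begin{equation}\label{phi}
\varphi(z)=z\exp\tau\log(1-L/z).
\end{equation}
This function is univalent near infinity, has real Laurent coefficients, and
satisfies $\varphi(z)=z+O(1)$.

Let $|\zeta|$ be large. By Lemma \ref{curve}, the Brown measure $\nu_\zeta$ of
$L_\zeta$ is carried by the curve $|\varphi(z)|=|\zeta|$, and $\varphi/\zeta$ is
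uniformly distributed on the unit circle with respect to it. The range of
$Q(\zeta)$ is $L_\zeta$-invariant. So by \eqref{brown} there is a positive measure
$\nu'_\zeta\le\nu_\zeta$ with
\[
\tau\big(g(L_\zeta)Q(\zeta)\big)=\int g\,d\nu'_\zeta
\]
for all $g$ holomorphic near $\sigma(L_\zeta)$.

\smallskip\noindent{\it Step 1.}
For $n\in\ZZ$ and large $\zeta\in\G$ put
\[
c_n(\zeta)=\zeta^{-n}\tau\big(\varphi(L_\zeta)^nQ(\zeta)\big)
=\int(\varphi/\zeta)^n\,d\nu'_\zeta .
\]
By Lemma \ref{holo}, each $c_n$ extends holomorphically to the exterior of a disc.
Since $|\varphi/\zeta|=1$ on the support of $\nu'_\zeta$, we have
$c_{-n}=\overline{c_n}$. Thus $c_n$ and its conjugate are both holomorphic, and
every $c_n$ is a constant.

\smallskip\noindent{\it Step 2.}
We claim that $c_n\ne0$ for some $n\ge1$. As $\zeta\to\infty$, we have
$L_\zeta/\zeta\to U$ in norm, and $(z-\varphi(z))/\zeta\to0$ uniformly on the
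curve. Therefore, for $n\ge0$ and $\zeta\to\infty$ in $\G$,
\[
\tau(U^nQ(\zeta))=\int(z/\zeta)^n\,d\nu'_\zeta+o(1)\longrightarrow c_n .
\]
Here $c_0=\kappa$. If all other $c_n$ vanished, then $\tau(XQ(\zeta))$ would tend
to $\kappa\,\tau(X)$ for every convolution operator $X$ with a continuous symbol.
Choose a nonzero, nonnegative symbol supported in $K$. Then $XQ(\zeta)=0$, while
$\kappa\,\tau(X)>0$. This proves the claim.

\smallskip\noindent{\it Step 3.}
Fix $n\ge1$ with $c_n\ne0$. Let $\Phi$ be the polynomial part of $\varphi^n$ at
infinity. It is a real monic polynomial of degree $n$, and near infinity
\begin{equation}\label{faber}
\Phi(z)=\varphi(z)^n+\sum_{j\ge1}b_j\varphi(z)^{-j}.
\end{equation}
By Lemma \ref{holo}, $\tau(\Phi(L_\zeta)Q(\zeta))$ extends from $\G$ to a
holomorphic function on $\CC\setminus\{0\}$. Integrating \eqref{faber} against
$\nu'_\zeta$, we see that its Laurent series is
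\[
c_n\zeta^n+\sum_{j\ge1}b_j\,\overline{c_j}\,\zeta^{-j}.
\]
For $|\zeta|=1$ the operator $L_\zeta$ is self-adjoint, so this function is real on
the unit circle. Its coefficients of $\zeta^n$ and $\zeta^{-n}$ are then complex
conjugate. This means $b_n\overline{c_n}=\overline{c_n}$, that is,
\[
b_n=1 .
\]

\smallskip\noindent{\it Step 4.}
The Laurent polynomial $\tau(\Phi(L_\zeta)^2)$ is constant on the unit circle by
\eqref{gauge}, and hence everywhere. For large $\zeta$ it equals
$\int\Phi^2\,d\nu_\zeta$. This integral is the constant term of the square of the
series \eqref{faber} in powers of $\varphi$, namely $2b_n$. Thus
\[
\EE\|\Phi(L)\delta_0\|^2=\tau(\Phi(L)^2)=2 .
\]
Since $\Phi$ is monic of degree $n$, the vector $\Phi(L)\delta_0$ takes the value
$1$ at the two points $\pm n$. It must therefore vanish at all other points, and
\[
\Phi(L)=U^n+U^{-n}.
\]
This operator commutes with $L$ and with $\Delta$, hence with $v$. Therefore
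$v_\omega(x+n)=v_\omega(x)$ almost surely. Theorems \ref{rigid} and \ref{main} are
proved. \qed

\medskip\noindent{\it Remarks.}
1). Theorem \ref{rigid} is a unique continuation property in momentum space. If
$v$ is not periodic, then almost surely there is no nonzero $\psi\in l^2(\ZZ)$ for
which the Fourier transform of $e^{-itL}\psi$ vanishes on a fixed open arc for all
$t$. The spectral type of $L$ plays no role.

\smallskip\noindent
2). Theorem \ref{main} applies to $v_\omega(x)=f(\omega+\alpha x)$ for every
irrational $\alpha$ and every bounded measurable function $f$ on $\R/\ZZ$ that is
not almost everywhere constant. It also applies to aperiodic limit-periodic
potentials, however fast they are approximated by periodic ones.

\section{Surfaces of Higher Dimension}

The \emph{diffraction measure} $\Sigma$ of $v$ is the even measure on $\TT^{d_2}$
defined by
\[
\EE\,v_\omega(x)v_\omega(0)=\int e^{i\theta\cdot x}\,d\Sigma(\theta).
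\]

\begin{theorem}\label{high}
Let $d_2\ge1$, and replace $v$ by $\lambda v$, $\lambda\in\R$, in \eqref{V}. Then
the wave operators are almost surely complete for almost every $\mu$ in each of
the following cases:
\begin{itemize}
\item[(i)] $\Sigma$ has full support, and $\lambda\ne0$;
\item[(ii)] the set $\{x:v_\omega(x)=v_\omega(0)\}$ is almost surely finite, and
$\lambda$ lies outside a countable set depending on $v$.
\end{itemize}
\end{theorem}

\noindent{\it Proof.}
In both cases we verify the hypothesis of Theorem \ref{red}.

\smallskip\noindent
(i) We may take $\lambda=1$. Suppose that the hypothesis fails, and use the
notation of Lemma \ref{cont}. Let $R$ be a weak$^*$ limit point of $Q=Q(\zeta)$ as
$\zeta\to\infty$ in $\G$. Then $\tau(R)=\kappa>0$. From
$\chi_KQ=\chi_KL_\zeta Q=0$, and the fact that $N$ and $N^*$ commute with
$\chi_K$, we get $\chi_KvQ=0$. Hence
\begin{equation}\label{gap}
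\chi_KvR=0 .
\end{equation}
Since $(1-Q)L_\zeta Q=0$, we have $\|(1-Q)NQ\|=O(1/|\zeta|)$. The operator $N$ is
normal, so
\[
\|QN(1-Q)\|_2^2=\tau(QNN^*)-\|QNQ\|_2^2=\|(1-Q)NQ\|_2^2 .
\]
It follows that $R$ commutes with $N$.

We show that $R$ is a convolution. Let $\mathcal T_j$ be the unitary operator on
$L^2(\mathcal X)$ induced by the $j$th generator of $T$. Put
$\hat R(k)=\sum_xe^{ik\cdot x}\langle\delta_0,R_\omega\delta_x\rangle$, which
belongs to $L^2(\mathcal X)$ for almost every $k$. By covariance, the equality
$NR=RN$ reads
\[
\sum_je^{ik_j}(\mathcal T_j-1)\hat R(k)=0 .
\]
For each $\theta\ne0$ the trigonometric polynomial
$\sum_je^{ik_j}(e^{i\theta_j}-1)$ is nonzero for almost every $k$. Apply Fubini's
theorem, with $\theta$ distributed according to the maximal spectral type of $T$.
We find that for almost every $k$ the spectral measure of $\hat R(k)$ is
concentrated at $\theta=0$. By ergodicity $\hat R(k)$ does not depend on $\omega$,
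so $R$ is the convolution with this symbol.

Now \eqref{gap} gives
\[
0=\|\chi_KvR\|_2^2=\int|\hat R(k)|^2\,\Sigma(K-k)\,dk .
\]
Since $R\ne0$, the measure $\Sigma$ vanishes on some open ball, contrary to the
assumption.

\smallskip\noindent
(ii) Suppose that the hypothesis fails for uncountably many $\lambda$. Then there
are one ball $K$ and one $\kappa>0$ such that
$\dim\D(\Delta+\lambda v,\chi_K)\ge\kappa$ for uncountably many $\lambda$. By Lemma
\ref{rank}(ii), applied for each $m$, this inequality holds for all $\lambda$.

For real $\lambda$ the projection onto this dark subspace commutes with
$\Delta+\lambda v$. Let $R$ be a weak$^*$ limit point of these projections as
$\lambda\to+\infty$. Then $\tau(R)\ge\kappa$, $\chi_KR=0$, and $R$ commutes with
$v$. The last property shows that $R_\omega\delta_0$ is supported on the finite set
$\{x:v_\omega(x)=v_\omega(0)\}$. Its Fourier transform is thus a trigonometric
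polynomial vanishing on $K$. Hence $R_\omega\delta_0=0$, which contradicts
$\tau(R)>0$. \qed

\medskip\noindent{\it Remarks.}
1). Case (i) contains all nonconstant potentials with exponentially decaying
covariance, since their spectral density is real analytic. In particular it
contains independent identically distributed potentials with any nondegenerate
bounded law. It also contains the cut-and-project potentials
$\mathbf 1_{[0,b)}(\omega+\alpha\cdot x \bmod 1)$, where $0<b<1$ and
$1,\alpha_1,\dots,\alpha_{d_2}$ are rationally independent. For these, $\Sigma$ has
an atom at $2\pi j\alpha$ whenever $jb\notin\ZZ$, and such points are dense.

\smallskip\noindent
2). Case (ii) contains every real analytic quasi-periodic potential without a
period. Indeed, for $x\ne0$ the analytic function $f\circ T^x-f$ is not identically
zero, so it vanishes only on a null set.

\section{The Periodic Case}

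One period is enough to produce embedded surface states, in every dimension.

\begin{theorem}\label{per}
Let $d_2\ge1$, and suppose that $v$ has a period $n\ne0$. Then, for a set of $\mu$
of positive Lebesgue measure, $H$ almost surely has embedded surface states.
\end{theorem}

\noindent{\it Proof.}
Let $K=\{k:\cos(n\cdot k)<0\}$. The projection $\chi_K$ is a function of $U^n$, so
it commutes with $v$ and with $A(E)$. For $E\in I$ close to $2d$, the symbol of
$W(E)$ is supported in $\{k:e(k)\ge E-2d_1\}$. This is a small neighbourhood of
$k=0$, disjoint from $K$. For such $E$ we get
\[
\Ran\chi_K\subset\D(A(E),W(E)),\qquad\dim\Ran\chi_K=\tfrac12 .
\]
By Theorem \ref{sum}, $s(\mu)>0$ on a set of positive measure. For these $\mu$ the
invariant event $\Pi\ne0$ has positive probability, and hence probability one.
\qed

\medskip\noindent{\it Remark.}
For $d_2=1$, Theorems \ref{main} and \ref{per} give the dichotomy stated in the
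Introduction. For $d_2\ge2$ they suggest that the existence of a period is again
the exact criterion. By Theorem \ref{red}, it would suffice to extend Theorem
\ref{rigid} to $\ZZ^{d_2}$.

\section{Auxiliary Facts}

We first recall what we need from \cite{FK,Br,HS}. The Fuglede--Kadison determinant
of $X\in\M$ is defined by
\begin{equation}\label{det}
\log\Det X=\inf_{\eps>0}\tfrac12\,\tau\log(\eps+X^*X).
\end{equation}
It is multiplicative, is invariant under taking adjoints, and vanishes if
$\ker X\ne0$. The Brown measure of $X$ is the unique probability measure $\nu_X$
such that
\[
\log\Det(z-X)=\int\log|z-\xi|\,d\nu_X(\xi),\qquad z\in\CC .
\]
It is carried by $\sigma(X)$, and $\tau(g(X))=\int g\,d\nu_X$ for $g$ holomorphic
near $\sigma(X)$.

Let $Q\in\M$ project onto an $X$-invariant subspace. Then $\nu_X$ is the convex
combination, with weights $\tau(Q)$ and $1-\tau(Q)$, of the Brown measures of the
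two diagonal blocks of $X$. For $z\notin\sigma(X)$ the operator $z-X$ preserves
dimension, so it maps $\Ran Q$ onto itself. Hence the spectrum of the restriction
of $X$ to $\Ran Q$ lies in $\sigma(X)$. We conclude that there is a positive
measure $\nu'\le\nu_X$ such that
\begin{equation}\label{brown}
\tau(g(X)Q)=\int g\,d\nu'
\end{equation}
for all $g$ holomorphic near $\sigma(X)$.

Let $F$ be a holomorphic function whose values are finite columns over $\M$. Put
$B=(\eps+F^*F)^{-1}$ and $\widetilde B=(\eps+FF^*)^{-1}$. Then
$\partial\,\tau\log(\eps+F^*F)=\tau(BF^*F')$ and $1-FBF^*=\eps\widetilde B$. One
more differentiation gives
\begin{equation}\label{ddbar}
\partial\bar\partial\,\tau\log(\eps+F^*F)
=\eps\,\|\widetilde B^{1/2}F'B^{1/2}\|_2^2 .
\end{equation}
In particular, $\log\Det$ of a holomorphic $\M$-valued function is subharmonic or
identically $-\infty$.

\begin{lemma}\label{diss}
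Let $A,J\in\M$ satisfy $W:=-\Im A=\pi J^*J$. For all real $\mu$ outside a
countable set, $\ker(A+\mu)^*=0$. For such $\mu$ the equation
\[
Y(A+\mu)=J
\]
has at most one solution $Y=Y_\mu\in L^2(\M)$, and any solution is given by
\[
Y_\mu=\lim_{\eta\to+0}J(A+\mu)^*\big((A+\mu)(A+\mu)^*+\eta\big)^{-1}.
\]
The solution exists for almost every $\mu$, and
\[
\int_\R\|Y_\mu\|_2^2\,d\mu=1-\dim\D(A,W).
\]
\end{lemma}

\noindent{\it Proof.}
Since $A=A^*$ on $\ker W$, the space $\D=\D(A,W)$ equals $\D(A^*,W)$. It reduces
$A$, and $A$ is self-adjoint on it. If $(A+\mu)^*\phi=0$, then
$\langle\phi,W\phi\rangle=0$, so $\phi$ is an eigenvector lying in $\D$. These
kernels are therefore mutually orthogonal, and only countably many of them have
positive dimension. If the kernel is zero, then
$(A+\mu)(A+\mu)^*((A+\mu)(A+\mu)^*+\eta)^{-1}$ tends strongly to $1$. Multiplying
$Y$ by this operator gives the formula for $Y_\mu$, and uniqueness.

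Put $C_t=e^{-itA}$ for $t\ge0$. Then
\[
\frac d{dt}C_t^*C_t=-2C_t^*WC_t,\qquad \frac d{dt}C_tC_t^*=-2C_tWC_t^* .
\]
So $C_t^*C_t$ decreases to an operator $Z\ge0$, and $Z=C_t^*ZC_t$. Taking traces
gives $\tau(Z(1-C_tC_t^*))=0$, whence $C_tC_t^*Z=Z$. For $\phi\in\Ran Z$ the norm
$\|C_t^*\phi\|$ is thus constant, and $WC_t^*\phi=0$ for all $t$. This means that
$\phi\in\D$. Since $Z$ is the identity on $\D$, it is the projection onto $\D$.
Consequently
\[
2\pi\int_0^\infty\|JC_t\|_2^2\,dt=1-\dim\D .
\]
By Plancherel's theorem, the functions
\[
J(A+\mu-i\eta)^{-1}=i\int_0^\infty e^{-it\mu-\eta t}JC_t\,dt
\]
converge in $L^2(\R,d\mu;L^2(\M))$ as $\eta\to+0$, and the limit has squared norm
$1-\dim\D$. The limit solves the equation for almost every $\mu$. \qed

\begin{lemma}\label{rank}
Let $F$ denote a finite column over $\M$.
\begin{itemize}
\item[(i)] The function $\dim\ker F$ is upper semicontinuous in the norm
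topology.
\item[(ii)] If $F(z)$ is holomorphic on a connected open subset of $\CC$, then
$\dim\ker F(z)$ equals its infimum outside a countable set.
\item[(iii)] Let $F(z)$ be holomorphic for $\Im z>0$ and continuous for
$\Im z\ge0$. If $\dim\ker F(E)\ge\kappa$ on a set of real $E$ of positive measure,
then $\dim\ker F(z)\ge\kappa$ for all $\Im z>0$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
Assertion (i) follows from
$\dim\ker F=\inf_{\eps>0}\tau(\eps(\eps+F^*F)^{-1})$.

Fix an interior point $z_0$ and a number $\kappa>\dim\ker F(z_0)$. Let $p$ be the
spectral projection of $F(z_0)^*F(z_0)$ for $[\delta,\infty)$, with $\delta>0$ so
small that $\tau(p)>1-\kappa$. Put
\[
Y(z)=pF(z_0)^*F(z)p+1-p,\qquad u(z)=\log\Det Y(z).
\]
The operator $Y(z_0)$ is invertible, so $u(z_0)>-\infty$ and $u$ is subharmonic.
If $\dim\ker F(z_1)\ge\kappa$, then $\ker F(z_1)$ has a nonzero intersection with
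$\Ran p$. In that case the projection $q$ onto $\ker Y(z_1)$ is nonzero.

If $z_1$ is an interior point, we can write
$Y(z)=Y_1(z)\big((z-z_1)q+1-q\big)$ with $Y_1$ holomorphic. Then
\[
u(z)=\tau(q)\log|z-z_1|+\log\Det Y_1(z),
\]
so the Riesz measure of $u$ has an atom at $z_1$. There are at most countably many
such points. Letting $\kappa$ decrease to the infimum along a sequence, we obtain
(ii).

In case (iii), suppose that $\dim\ker F(z_0)<\kappa$ with $\Im z_0>0$. By
\eqref{det}, $u$ is upper semicontinuous up to the real axis. It equals $-\infty$
on a real set of positive measure. The two-constants theorem in a large half-disc
gives $u(z_0)=-\infty$, a contradiction. \qed

\medskip\noindent
The last two lemmas concern $d_2=1$. They are essentially known: see \cite{De} for
weighted shifts, and \cite{GK} for the corresponding formula in the non-Hermitian
Anderson model. We include the proofs.

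\begin{lemma}\label{shift}
Let $a\in\M$ be an invertible multiplication operator, and put
$\ell=\tau(\log|a|)$. Then $\log\Det(1-Ua)=\max(0,\ell)$.
\end{lemma}

\noindent{\it Proof.}
The function $\xi\mapsto\log\Det(1-\xi Ua)$ is subharmonic and vanishes at $0$. It
is radial, by gauge invariance, and so it is nonnegative. The same holds with
$(Ua)^{-1}$ in place of $Ua$. Since $\log\Det Ua=\ell$, multiplicativity gives
$\log\Det(1-Ua)\ge\max(0,\ell)$.

For the opposite inequality put $\ell_n=n^{-1}\sum_{j=0}^{n-1}U^j\log|a|\,U^{-j}$.
Then $\ell_n-\log|a|=b-U^{-1}bU$ for a bounded real multiplication operator $b$.
Conjugation by $e^b$ transforms $Ua$ into $U_ae^{\ell_n}$, where $U_a=Ua/|a|$. By
the ergodic theorem, $U_ae^{\ell_n}\to e^\ell U_a$ boundedly and in $L^2(\M)$. The
determinant is upper semicontinuous under such convergence, by \eqref{det}. Finally,
$U_a$ is unitary and $\tau(U_a^j)=0$ for $j\ne0$. Therefore
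\[
\log\Det(1-Ua)\le\log\Det(1-e^\ell U_a)
=\int\log|1-e^{\ell+ik}|\,dk=\max(0,\ell).
\]
\qed

\begin{lemma}\label{curve}
Let $\varphi$ be given by \eqref{phi}. For large $|\zeta|$, the Brown measure of
$L_\zeta$ is the image of the uniform measure on the circle of radius $|\zeta|$
under the inverse of $\varphi$.
\end{lemma}

\noindent{\it Proof.}
Choose $r_0\ge\|v\|+3$ so that $\varphi$ is univalent for $|z|>r_0$. For such $z$
the map $\Lambda\mapsto(z-v-U\Lambda U^*)^{-1}$ is a strict contraction of the unit
ball of multiplication operators in $\M$. Its fixed point $\Lambda$ is invertible,
$\|\Lambda\|\le1/2$, and
\[
z-L_\zeta=(1-\zeta U\Lambda)\,\Lambda^{-1}\,(1-\zeta^{-1}\Lambda U^*).
\]
By Lemma \ref{shift}, for $|\zeta|\ge1$,
\[
\log\Det(z-L_\zeta)=\max\big(-\tau(\log|\Lambda|),\ \log|\zeta|\big).
\]
Taking $\zeta=1$ shows that $-\tau(\log|\Lambda|)=\log|\varphi(z)|$.

The spectrum of $L_\zeta$ lies within distance $\|v\|+1$ of the circle
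$|z|=|\zeta|$, and so in the region $|z|>r_0$ when $|\zeta|$ is large. There the
logarithmic potential of the Brown measure is
$\max(\log|\varphi(z)|,\log|\zeta|)$. Taking the Laplacian in $z$ proves the lemma.
\qed

\end{document}
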